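\documentclass[10pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{dsfont}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{remark}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\wst}{$\mathrm{W}^*$}
\newcommand{\tens}{\otimes}
\newcommand{\vtens}{\,\bar{\tens}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\I}{\mathds{1}}
\newcommand{\hh}[1]{\widehat{#1}}
\newcommand{\dd}[1]{\widetilde{#1}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\gN}{\mathfrak{N}}
\newcommand{\is}[2]{\left(#1\,\middle|\,#2\right)}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Linf}{\mathrm{L}^\infty}
\newcommand{\Ltwo}{\mathrm{L}^2}

\numberwithin{equation}{section}

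\begin{document}

\title{A Short Proof of Co-duality for Embeddable Quantum Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kasprzak and So{\l}tan showed that every embeddable \wst-quantum $\GG$-space of a locally compact quantum group $\GG$ equals its second co-dual. We give a short proof of this theorem which uses neither crossed products nor the biduality theorem for actions. It rests on one observation: if $\I\tens y$ commutes with $\Delta_\GG(x)$ then $y$ commutes with $x$. The same argument also proves the theorem on fixed points of dual actions on which the original proof relied.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A closed subgroup $H$ of a locally compact group $G$ can be described either by the algebra $\Linf(G/H)$ or by the von Neumann algebra generated by the right shifts by elements of $H$. Each of these is a relative commutant of the other. This duality is due to Takesaki and Tatsuuma (\cite{TT}). It was carried over to coideals of compact Kac algebras by Izumi, Longo and Popa (\cite[Theorem 4.6]{ILP}) and to those of compact quantum groups by Tomatsu (\cite[Section 2.5]{Tom}). The general result belongs to Kasprzak and So{\l}tan. For an arbitrary locally compact quantum group $\GG$ and a coideal $\Linf(\XX)\subset\Linf(\GG)$ they defined the \emph{co-dual} $\dd{\XX}$ by $\Linf(\dd{\XX})=\Linf(\XX)'\cap\Linf(\hh{\GG})$ and proved that $\dd{\dd{\XX}}=\XX$ (\cite[Theorem 3.9]{KS}).

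Their proof identifies $\Linf(\dd{\XX})'$ with a crossed product and then quotes Vaes' description of the fixed points of the dual action (\cite[Theorem 2.7]{unitImpl}). The analytic difficulty lies in this quoted result. It is derived from the biduality theorem for actions, which in turn is reached through operator valued weights, integrability of dual actions, relatively invariant weights and the unitary implementations attached to such weights. For the proofs \cite{unitImpl} refers to the work of Enock and Schwartz on Kac algebras (\cite{En,ES}). The related Podle\'s condition for von Neumann algebraic actions was also deduced from biduality (\cite[Section 2.3]{KSproj}). We know of no earlier proof of co-duality for general $\GG$ which avoids this theory.

In this paper we prove co-duality directly, with no assumption on $\GG$ or $\XX$. The theorem follows in a few lines from the implication
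\begin{equation}\label{key}
\bigl[\Delta_\GG(x),\I\tens y\bigr]=0\quad\Longrightarrow\quad[x,y]=0.
\end{equation}
For a Hopf algebra one would apply the counit to the first leg. On $\Linf(\GG)$ there is only a weak substitute for the counit, namely a net of normal functionals which tends to $\I$ in the regular representation. The pentagon equation shows that such a net does behave like the counit on operators of the form
\[
\Delta_\GG(b^*)(\I\tens y)\Delta_\GG(c),
\]
where $b$ is a coefficient of the regular representation and $c$ is square integrable. Now take two square integrable coefficients $a$ and $b$. Under the hypothesis of \eqref{key} both the operator $\Delta_\GG(b^*)(\I\tens y)\Delta_\GG(xa)$ and its adjoint have the required form. Comparing the two limits gives $b^*yxa=b^*xya$.

The tools have well known origins. Our use of the pentagon equation is Fell's absorption principle. Testing an operator together with its adjoint on bounded vectors is the usual device in commutation theorems for Hilbert algebras (cf.~\cite[Chapter VI]{Tak}). Cutting down by $a$ and $b$ takes the place of the passage to an integrable action in \cite{ES}.

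Section \ref{prelSect} lists what we use from the foundational work of Kustermans and Vaes. These facts concern $\GG$ alone and involve no coideals or general actions. We establish \eqref{key} in Section \ref{commSect} and deduce co-duality in Section \ref{coSect}. Section \ref{genSect} is a supplement, in which we recover \cite[Theorem 2.7]{unitImpl} by the same method.

\section{Preliminaries}\label{prelSect}

Let $\GG$ be a locally compact quantum group (\cite{KV,KVvN}). We write $\Delta$ for $\Delta_\GG$ and $\sH$ for the GNS space $\Ltwo(\GG)$ of the right Haar weight. The flip on $\sH\tens\sH$ is $\Sigma$, and for a normal functional $\omega$ we put $\overline{\omega}(x)=\overline{\omega(x^*)}$. As in \cite{KS}, the dual $\hh{\GG}$ is defined by the right Kac-Takesaki operator $W\in\Linf(\hh{\GG})\vtens\Linf(\GG)$, so that
\begin{equation}\label{Wimpl}
\Delta(x)=W(x\tens\I)W^*,\qquad\Delta_{\hh{\GG}}(y)=\Sigma W^*(\I\tens y)W\Sigma
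\end{equation}
for $x\in\Linf(\GG)$ and $y\in\Linf(\hh{\GG})$. The dual of $\hh{\GG}$ is $\GG$.

Let $\varphi$ be the left Haar weight and $\gN_\varphi$ the left ideal $\{c\in\Linf(\GG)\mid\varphi(c^*c)<\infty\}$. Since $\Linf(\GG)$ is in standard form on $\sH$, we can fix a GNS map $\Lambda\colon\gN_\varphi\to\sH$ for $\varphi$. We denote its modular conjugation and modular operator by $J$ and $\nabla$. A vector $\xi\in\sH$ is \emph{right bounded} if there is an operator $T_\xi\in\Linf(\GG)'$ such that
\[
T_\xi\Lambda(c)=c\xi,\qquad c\in\gN_\varphi.
\]
Such vectors are dense in $\sH$: for $d\in\gN_\varphi$ the vector $\xi=J\Lambda(d)$ is right bounded with $T_\xi=JdJ$ (\cite[Chapters VI \& VII]{Tak}).

The following facts are taken from \cite[Section 1]{KVvN}, where our $V$ is called $W$.
\begin{itemize}
\item[$\blacktriangleright$] \emph{The left regular representation.} There is a unitary $V\in\Linf(\GG)\vtens\B(\sH)$ with
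\[
\Delta(x)=V^*(\I\tens x)V,\qquad V_{12}V_{13}V_{23}=V_{23}V_{12},
\]
and hence $(\Delta\tens\id)V=V_{13}V_{23}$. For $\omega\in\Linf(\GG)_*$ we write $L(\omega)=(\omega\tens\id)(V^*)$. If $c\in\gN_\varphi$ then $(\omega\tens\id)\Delta(c)\in\gN_\varphi$ and
\begin{equation}\label{defV}
\Lambda\bigl((\omega\tens\id)\Delta(c)\bigr)=L(\omega)\Lambda(c).
\end{equation}
The elements $(\id\tens\rho)V$ with $\rho\in\B(\sH)_*$ will be called \emph{coefficients} of $V$.
\item[$\blacktriangleright$] \emph{The antipode.} The coefficients of $V$ form a $\sigma$-strong${}^*$ core for the antipode $S$, and $S\bigl((\id\tens\rho)V\bigr)=(\id\tens\rho)(V^*)$. We have $S=R\circ\tau_{-\mathrm{i}/2}$, where the unitary antipode $R$ commutes with the scaling group $(\tau_t)_{t\in\RR}$. In particular $S(\I)=\I$. Moreover $\varphi\circ\tau_t=\nu^{-t}\varphi$ for a constant $\nu>0$, and
\begin{equation}\label{Rtau}
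(R\circ\tau_t)\bigl((\id\tens\rho)V\bigr)=(\id\tens\rho_t)V,\qquad\text{where}\quad\rho_t(z)=\rho(\nabla^{-\mathrm{i}t}Jz^*J\nabla^{\mathrm{i}t}).
\end{equation}
\item[$\blacktriangleright$] \emph{Pontryagin duality.} The unitary $\Sigma V^*\Sigma$ is again the left regular representation of a locally compact quantum group. Those elements $(\id\tens\rho)(V^*)$ which lie in $\gN_\varphi$ form a core for $\Lambda$, so they are $\sigma$-weakly dense in $\Linf(\GG)$.
\end{itemize}

The last two items enter only through the next lemma. It is standard (cf.~\cite[Section 2]{KVvN}), and we include the proof for completeness.

\begin{lemma}\label{std}
\noindent\begin{enumerate}
\item\label{std1} There is a net $(\omega_i)$ in $\Linf(\GG)_*$ such that $L(\omega_i)\to\I$ and $L(\overline{\omega_i})\to\I$ $\sigma$-weakly.
\item\label{std2} The space $\cA$ of those coefficients of $V$ which lie in $\gN_\varphi$ is $\sigma$-weakly dense in $\Linf(\GG)$.
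\end{enumerate}
\end{lemma}

\begin{proof}
Ad \eqref{std1}. The coefficients of $\Sigma V^*\Sigma$ are the operators $L(\omega)$. They form a core for the corresponding antipode, which maps $L(\omega)$ to $(\omega\tens\id)V=L(\overline{\omega})^*$ and $\I$ to $\I$.

Ad \eqref{std2}. It is enough to approximate an element $c\in\gN_\varphi$ of the form $c=(\id\tens\rho)(V^*)=S(d)$, where $d=(\id\tens\rho)V$. Put $f_n(t)=n\pi^{-1/2}e^{-n^2t^2}$. The elements
\[
c_n=\int_\RR f_n(t)\tau_t(c)\,dt=\int_\RR f_n\bigl(t+\tfrac{\mathrm{i}}{2}\bigr)R\bigl(\tau_t(d)\bigr)\,dt
\]
converge $\sigma$-weakly to $c$. The first integral gives $\varphi(c_n^*c_n)\leq\varphi(c^*c)\int f_n(t)\nu^{-t}dt<\infty$. The second one is a coefficient of $V$ by \eqref{Rtau}.
\end{proof}

The net in Lemma \ref{std}\eqref{std1} is not claimed to be bounded, and no bound will be needed.

\section{A commutation property of the comultiplication}\label{commSect}

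\begin{lemma}\label{counit}
Let $(\omega_i)$ be a net in $\Linf(\GG)_*$ with $L(\omega_i)\to\I$ $\sigma$-weakly. Let $b$ be a coefficient of $V$, $c\in\gN_\varphi$ and $y\in\B(\sH)$. Then for every right bounded vector $\xi$
\[
(\omega_i\tens\id)\bigl(\Delta(b^*)(\I\tens y)\Delta(c)\bigr)\xi\longrightarrow b^*yc\,\xi\qquad\text{weakly.}
\]
\end{lemma}

\begin{proof}
Applying $T_\xi$ to both sides of \eqref{defV} and letting $\omega$ run over vector functionals we get
\begin{equation}\label{onxi}
\Delta(c)(\zeta\tens\xi)=(\I\tens T_\xi)V^*\bigl(\zeta\tens\Lambda(c)\bigr),\qquad\zeta\in\sH.
\end{equation}
Put $z=yT_\xi$ and choose $\rho\in\B(\sH)_*$ with $b^*=(\id\tens\rho)(V^*)$. The pentagon equation can be written as $V_{13}^*V_{12}^*=V_{23}V_{12}^*V_{23}^*$, so
\begin{equation}\label{fell}
\begin{split}
\Delta(b^*)(\I\tens z)V^*&=(\id\tens\id\tens\rho)(V_{23}^*V_{13}^*z_2V_{12}^*)\\
&=(\id\tens\id\tens\rho)(V_{23}^*z_2V_{23}V_{12}^*V_{23}^*).
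\end{split}
\end{equation}
In the last expression the first leg occurs only in $V_{12}^*$. Thus, by \eqref{onxi} and \eqref{fell},
\[
(\omega_i\tens\id)\bigl(\Delta(b^*)(\I\tens y)\Delta(c)\bigr)\xi
=(\omega_i\tens\id)\bigl(\Delta(b^*)(\I\tens z)V^*\bigr)\Lambda(c)
=\Phi\bigl(L(\omega_i)\bigr)\Lambda(c),
\]
where
\[
\Phi(t)=(\id\tens\rho)\bigl(V^*(z\tens\I)V(t\tens\I)V^*\bigr),\qquad t\in\B(\sH).
\]
The map $\Phi$ is $\sigma$-weakly continuous, so these vectors converge weakly to $\Phi(\I)\Lambda(c)=b^*z\Lambda(c)=b^*yc\,\xi$.
\end{proof}

\begin{proposition}\label{comm}
Let $x\in\Linf(\GG)$ and $y\in\B(\sH)$. If $\I\tens y$ commutes with $\Delta(x)$ then $y$ commutes with $x$.
\end{proposition}

\begin{proof}
Let $(\omega_i)$ and $\cA$ be as in Lemma \ref{std}. Take $a,b\in\cA$ and put
\[
Z=\Delta(b^*)(\I\tens y)\Delta(xa).
\]
By assumption $Z=\Delta(b^*x)(\I\tens y)\Delta(a)$, that is
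\[
Z^*=\Delta(a^*)(\I\tens y^*)\Delta(x^*b).
\]
Both $xa$ and $x^*b$ belong to the left ideal $\gN_\varphi$. Hence Lemma \ref{counit} applies to $Z$ with the net $(\omega_i)$ and to $Z^*$ with the net $(\overline{\omega_i})$. For right bounded $\xi$ and $\xi'$ we obtain
\[
\is{\xi'}{b^*yxa\,\xi}
=\lim_i\is{\xi'}{(\omega_i\tens\id)(Z)\xi}
=\lim_i\is{(\overline{\omega_i}\tens\id)(Z^*)\xi'}{\xi}
=\is{a^*y^*x^*b\,\xi'}{\xi}.
\]
Therefore $b^*(yx-xy)a=0$. Letting first $a$ and then $b$ tend $\sigma$-weakly to $\I$ we get $yx=xy$.
\end{proof}

\section{Co-duality for embeddable \wst-quantum $\GG$-spaces}\label{coSect}

\begin{definition}[{\cite[Section 3]{KS}}]
An \emph{embeddable \wst-quantum $\GG$-space} $\XX$ is given by a unital von Neumann subalgebra $\Linf(\XX)\subset\Linf(\GG)$ satisfying $\Delta\bigl(\Linf(\XX)\bigr)\subset\Linf(\GG)\vtens\Linf(\XX)$. Its \emph{co-dual} $\dd{\XX}$ is given by
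\[
\Linf(\dd{\XX})=\Linf(\XX)'\cap\Linf(\hh{\GG}).
\]
\end{definition}

The definition in \cite{KS} also asks that the restriction of $\Delta$ to $\Linf(\XX)$ be ergodic. This is automatic, because the action of a locally compact quantum group on itself is ergodic.

\begin{theorem}[{\cite[Proposition 3.5 \& Theorem 3.9]{KS}}]\label{main}
Let $\GG$ be a locally compact quantum group and $\XX$ an embeddable \wst-quantum $\GG$-space. Then
\begin{enumerate}
\item\label{main1} $\dd{\XX}$ is an embeddable \wst-quantum $\hh{\GG}$-space,
\item\label{main2} $\dd{\dd{\XX}}=\XX$, i.e.~$\Linf(\dd{\XX})'\cap\Linf(\GG)=\Linf(\XX)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with the computation of \cite[Proposition 3.5]{KS}, performed for an arbitrary $y\in\Linf(\XX)'$. The operator $\I\tens y$ commutes with $\Delta\bigl(\Linf(\XX)\bigr)=W\bigl(\Linf(\XX)\tens\I\bigr)W^*$. Thus $W^*(\I\tens y)W$ commutes with $\Linf(\XX)\tens\I$. It also belongs to $\Linf(\hh{\GG})\vtens\B(\sH)$, and so
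\begin{equation}\label{leg}
W^*(\I\tens y)W\in\Linf(\dd{\XX})\vtens\B(\sH),\qquad y\in\Linf(\XX)'.
\end{equation}

Ad \eqref{main1}. For $y\in\Linf(\dd{\XX})$ formulas \eqref{Wimpl} and \eqref{leg} give
\[
\Delta_{\hh{\GG}}(y)\in\bigl(\Linf(\hh{\GG})\vtens\Linf(\hh{\GG})\bigr)\cap\bigl(\B(\sH)\vtens\Linf(\dd{\XX})\bigr)=\Linf(\hh{\GG})\vtens\Linf(\dd{\XX}).
\]

Ad \eqref{main2}. Let $x\in\Linf(\dd{\XX})'\cap\Linf(\GG)$ and $y\in\Linf(\XX)'$. By \eqref{leg} the operator $x\tens\I$ commutes with $W^*(\I\tens y)W$. Equivalently, $\Delta(x)$ commutes with $\I\tens y$. Proposition \ref{comm} gives $xy=yx$, and hence $x\in\Linf(\XX)''=\Linf(\XX)$. The opposite inclusion holds by the definition of $\dd{\XX}$.
\end{proof}

\section{General \wst-quantum $\GG$-spaces}\label{genSect}

The proof of co-duality is now complete. We add that the argument of Section \ref{commSect} admits an extra tensor leg, and that in this form it proves the result quoted in \cite{KS}.

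\begin{proposition}\label{commK}
Let $\sK$ be a Hilbert space, $x\in\Linf(\GG)\vtens\B(\sK)$ and $y\in\B(\sH\tens\sK)$. If $\I\tens y$ commutes with $(\Delta\tens\id)(x)$ then $y$ commutes with $x$.
\end{proposition}

\begin{proof}
Let $(\omega_i)$ be as in Lemma \ref{std}. For $a,b\in\cA$ put $Z=\Delta(b^*)_{12}\,y_{23}\,(\Delta\tens\id)(x)\,\Delta(a)_{12}$. Let $\xi$ be right bounded, $\kappa\in\sK$ and $z=y(T_\xi\tens\I)$. The operator $\I\tens T_\xi\tens\I$ commutes with $(\Delta\tens\id)(x)=V_{12}^*x_{23}V_{12}$, so \eqref{onxi} gives
\[
(\omega_i\tens\id\tens\id)(Z)(\xi\tens\kappa)
=(\omega_i\tens\id\tens\id)\bigl(\Delta(b^*)_{12}z_{23}V_{12}^*\bigr)\,x\bigl(\Lambda(a)\tens\kappa\bigr).
\]
Write $b^*=(\id\tens\rho)(V^*)$. As in \eqref{fell}, the slice on the right hand side equals $\Phi\bigl(L(\omega_i)\bigr)$, where now $\Phi(t)=(\id\tens\id\tens\rho)(V_{13}^*z_{12}V_{13}t_1V_{13}^*)$ and the legs refer to $\sH\tens\sK\tens\sH$. The vectors above therefore converge weakly to
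\[
(b^*\tens\I)zx\bigl(\Lambda(a)\tens\kappa\bigr)=(b^*\tens\I)yx(a\tens\I)(\xi\tens\kappa).
\]
By assumption $Z^*$ is obtained from $Z$ on replacing $(a,b,x,y)$ by $(b,a,x^*,y^*)$. Comparing the two limits as in Proposition \ref{comm} we get $(b^*\tens\I)(yx-xy)(a\tens\I)=0$, whence $yx=xy$.
\end{proof}

Let $\XX$ be any \wst-quantum $\GG$-space. Thus we have a von Neumann algebra $\Linf(\XX)\subset\B(\sK)$ and an injective normal unital $*$-homomorphism $\delta_\XX\colon\Linf(\XX)\to\Linf(\GG)\vtens\Linf(\XX)$ with $(\id\tens\delta_\XX)\circ\delta_\XX=(\Delta\tens\id)\circ\delta_\XX$. The crossed product is the von Neumann algebra generated by $\delta_\XX\bigl(\Linf(\XX)\bigr)$ and $\Linf(\hh{\GG})'\tens\I$. By the form of the unitary implementing the dual action (\cite[Proposition 2.2]{unitImpl}), an element of the crossed product is fixed by this action exactly when it commutes with $\Linf(\GG)'\tens\I$, i.e.~when it lies in $\Linf(\GG)\vtens\Linf(\XX)$.

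\begin{theorem}[{\cite[Theorem 2.7]{unitImpl}}]
For $x\in\Linf(\GG)\vtens\Linf(\XX)$ the following are equivalent:
\begin{enumerate}
\item\label{v1} $x\in\delta_\XX\bigl(\Linf(\XX)\bigr)$,
\item\label{v2} $x$ belongs to the crossed product,
\item\label{v3} $(\Delta\tens\id)(x)=(\id\tens\delta_\XX)(x)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly \eqref{v1} implies \eqref{v2}. The normal $*$-homomorphisms $u\mapsto W_{12}u_{13}W_{12}^*$ and $\id\tens\delta_\XX$ agree on the generators of the crossed product, so \eqref{v2} implies \eqref{v3}. If \eqref{v3} holds then $(\Delta\tens\id)(x)$ commutes with $\I\tens y$ for every $y\in\delta_\XX\bigl(\Linf(\XX)\bigr)'$, and Proposition \ref{commK} gives \eqref{v1}.
\end{proof}

\end{document}
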